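\documentclass{amsart}
\usepackage{bbm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\ind[1]{\mathbbm{1}_{\{#1\}}}
\def\E{\mathbb{E}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}

\title[Capacity of linear file-sharing networks]{Killed Yule processes and the capacity of linear file-sharing networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a linear file-sharing network, users download the $n$ chunks of a file in order and upload the last chunk they have received. Leskel\"a, Robert and Simatos expressed the stability region of the two-chunk network through a saturated throughput, and left open when this throughput is finite. We answer this question with an explicit criterion, derived from the tail exponent of the total progeny of a killed Yule process. We also determine the stability threshold for three chunks with arbitrary rates, and for any number of chunks when the rates of the first $n-1$ chunks at most double from one chunk to the next. Finally, the two-chunk network is shown to be null recurrent at its threshold, which completes its classification.
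\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The users of a file-sharing network are also its servers, so its service capacity grows with its population. A basic question is whether this mechanism can absorb any constant flow of requests and, if not, what the largest admissible flow is.

This paper considers the linear network of Leskel\"a, Robert and Simatos~\cite{LRS}. A file has $n$ chunks, which are downloaded in order. Queue $k$ contains the $X_k(t)$ customers who hold exactly $k$ chunks at time $t$. The process $X=(X_0,\dots,X_n)$ is Markov on $\N^{n+1}$, with transitions
\begin{equation}\label{eq:rates}
\begin{cases}
x\to x+e_0&\text{at rate }\lambda,\\
x\to x-e_{k-1}+e_k&\text{at rate }\mu_k(x_k\vee1)\ind{x_{k-1}>0},\quad 1\le k\le n,\\
x\to x-e_n&\text{at rate }\nu x_n,
\end{cases}
\end{equation}
where $(e_k)$ are the unit vectors and all parameters are positive.

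The main result of~\cite{LRS} concerns $n=2$. The network is ergodic for every $\lambda$ if $\mu_1>\mu_2-\nu>0$, and it has an explicit finite threshold $\lambda^*$ if $\mu_2<\nu$. If $\mu_1<\mu_2-\nu$, the threshold is the stationary throughput $\lambda^S$ of a saturated system. The authors suggest that $\lambda^S$ may be infinite, but do not decide its finiteness for any value of the parameters. Their preliminary report~\cite{LRSreport} also treats some networks with $n$ chunks. As far as we know these are based on decreasing rates, such as $\mu_1>\dots>\mu_{n-1}>\mu_n-\nu>0$, a case for which we claim no novelty. Stability results for other models, based on random contacts, are given by Hajek and Zhu~\cite{HZ} and by Norros et al.~\cite{NRE}.

\medskip\noindent
{\bf Finite and Infinite Capacity.}
For $\mu_n>\nu$, put $q=\nu/\mu_n$ and let $\eta$ be the unique solution in $(0,1)$ of
\begin{equation}\label{eq:eta}
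q\int_0^1\left(\frac{1-qv}{1-v}\right)^{\eta}dv=1-(1-q)\eta .
\end{equation}
Define
\begin{equation}\label{eq:mustar}
\mu^*=\frac{\eta}{1+\eta}\,(\mu_n-\nu)\ \text{ if }\mu_n>\nu,\qquad \mu^*=0\ \text{ if }\mu_n\le\nu .
\end{equation}
We prove that the two-chunk network is ergodic for every $\lambda$ \emph{if and only if} $\mu_2\ge\nu$ and $\mu_1\ge\mu^*$. Thus $\lambda^S=\infty$ for $\mu^*\le\mu_1<\mu_2-\nu$, which is more than half of the undecided interval. For $\mu_1<\mu^*$ the throughput $\lambda^S$ is finite, and it is of order $1/(\mu^*-\mu_1)$ near $\mu^*$. Whenever the threshold is finite, the network is null recurrent there (Theorem~\ref{thm:critical}).

\medskip\noindent
{\bf Any Number of Chunks.}
Let $\lambda_k$ be the stationary throughput of queues $k,\dots,n$ when queue $k-1$ is saturated, with $\lambda_k=\infty$ if there is no stationary regime. For all $n$ and all rates, the network is ergodic when $\lambda<\min_k\lambda_k$. This bound is the exact threshold for $n\le3$ (Theorem~\ref{thm:general}). It is also exact for every $n$ under the condition
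\begin{equation}\tag{H}
\mu_{k+1}\le 2\mu_k\qquad\text{for }1\le k\le n-2,
\end{equation}
which is void for $n=2$ and includes equal rates. Under (H), the capacity is infinite if and only if $\mu_n\ge\nu$ and $\mu_{n-1}\ge\mu^*$ (Theorem~\ref{thm:explicit}). We have not been able to decide whether $\min_k\lambda_k$ is the threshold for all rates when $n\ge4$.

\medskip
Sections~\ref{sec:Yule} and~\ref{sec:BD} study the total progeny of a killed Yule process, whose power-law tail explains the value of $\mu^*$. For heavy tails and Yule representations in other predator-prey models, see Bordenave~\cite{Bordenave} and Kortchemski~\cite{Kortchemski}. Section~\ref{sec:sat} applies these estimates to the saturated systems. Section~\ref{sec:net} treats the $n$-chunk network and Section~\ref{sec:critical} the critical two-chunk network. The reduction to killed Yule processes is the idea of~\cite{LRS}, but our proofs do not use the results of that paper.

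\section{Killed Yule Processes}\label{sec:Yule}
Let $\beta>0$, let $(\sigma_i)$ be an increasing sequence of positive random times tending to infinity, and let $B(t)=\sum_i\ind{\sigma_i\le t}$. Given $(\sigma_i)$, the population $(W(t))$ has births at rate $\beta W(t)$ and, unless it is empty, loses one individual at each $\sigma_i$. We write $H$ for its extinction time and $K$ for its total progeny, initial individuals included. Both may be infinite. Throughout the paper, a subscript to $\P$ or $\E$ is an initial state.

The following comparison will be used repeatedly. Suppose that a population $W'$ has the same initial size, has birth rate at most $\beta W'(t)$, and is subject to the killings $(\sigma_i)$ and possibly to others. By thinning the births of $W$, one constructs $W'\le W$ so that each birth of $W'$ is a birth of $W$. Hence \emph{suppressing births, lowering $\beta$ or adding killings decreases $H$ and $K$ stochastically.}

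\begin{lemma}\label{lem:upper}
Let $(Y(t))$ be a Yule process with rate $\beta$ and $Y(0)=1$, independent of $(\sigma_i)$, and let $t_r$ be its hitting time of the integer $r\ge1$. Then
\[
\P_1(H>t)\le\P(B(t)\le Y(t)),\qquad \P_1(K\ge r)\le\P(B(t_r)\le r),
\]
and, for $s>0$,
\begin{equation}\label{eq:laplace}
\E\left(e^{-st_r}\right)=\prod_{i=1}^{r-1}\Big(1+\frac{s}{\beta i}\Big)^{-1}\le e^{(s/\beta)^2}r^{-s/\beta}.
\end{equation}
\end{lemma}
\begin{proof}
Construct $W$ by thinning the births of $Y$. On $\{H>t\}$ one has $1\le W(t)\le Y(t)-B(t)$. If $K\ge r\ge2$, then $W$ has a birth at or after $t_r$, so $H>t_r$. This proves the two inequalities. The time $t_r$ is a sum of independent exponential variables with parameters $\beta i$, $i<r$, and the bound in~\eqref{eq:laplace} follows from $\log(1+u)\ge u-u^2/2$.
\end{proof}

\begin{lemma}\label{lem:lower}
For $D\ge2$, an integer $w\ge2D$ and $t\ge0$,
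\[
\P_w\left(K\ge e^{\beta t}\right)\ge\frac1{32}\,\P\bigg(\sum_{\sigma_i\le t}e^{-\beta\sigma_i}\le D\bigg).
\]
\end{lemma}
\begin{proof}
Condition on a sequence $(\sigma_i)$ for which the sum is at most $D$, and put $M=e^{-\beta t}W(t)$. The mean of $W$ grows at exponential rate $\beta$ between killings and drops by at most $1$ at each of them. Hence $\E(M)\ge w-D\ge w/2\ge2$. Comparison with a Yule process gives $\E(M^2)\le w^2+w\le 2w^2$. By the Paley--Zygmund inequality,
\[
\P(M\ge1)\ge\P\big(M\ge\E(M)/2\big)\ge\frac{\E(M)^2}{4\E(M^2)}\ge\frac1{32}.
\]
Since $K\ge W(t)$, the result follows.
\end{proof}

\section{Killing by a Birth-and-Death Process}\label{sec:BD}
In this section $(\sigma_i)$ are the birth times of the process $(Z(t))$ with birth rate $\mu(z\vee1)$ and death rate $\nu z$, and a subscript $(w,z)$ is the initial state of $(W,Z)$. Put $\alpha=\mu-\nu$. The constants $q$, $\eta$ and $\mu^*$ are those of~\eqref{eq:eta} and~\eqref{eq:mustar} with $\mu_n=\mu$.

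When $Z(0)=0$, the mean $m(t)=\E(Z(t))$ satisfies $m'\le\alpha m+\mu$, and the mean birth rate is at most $\mu(1+m(t))$. Therefore, for some $c_0=c_0(\mu,\nu)$,
\begin{equation}\label{eq:intensity}
\frac{d}{dt}\E_0(B(t))\le
\begin{cases}c_0e^{\alpha t}&\text{if }\alpha>0,\\ c_0(1+t)&\text{if }\alpha\le0.\end{cases}
\end{equation}

When $\beta<\alpha$, a large progeny is produced if $Z$ keeps returning to $0$ for a long time before it starts to grow. The next lemma gives the exponential cost of such a delay. Let $R_0=0$, and let $R_1\le R_2\le\cdots$ be the successive return times of $Z$ to $0$, equal to $\infty$ when they do not exist.

\begin{lemma}\label{lem:theta}
If $\alpha>0$, Equation~\eqref{eq:eta} has a unique solution $\eta\in(0,1)$, and $\theta=\alpha\eta$ satisfies $\E_0(e^{\theta R_1};R_1<\infty)=1$. Moreover $\E_0(e^{sR_1};R_1<\infty)<\infty$ for all $s<\alpha$.
\end{lemma}
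\begin{proof}
The time $R_1$ is the sum of an exponential variable with parameter $\mu$ and of the independent extinction time of a linear birth-and-death process started from $1$. The latter has the defective distribution function $qv(t)$, where $v(t)=(1-e^{-\alpha t})/(1-qe^{-\alpha t})$; see Athreya and Ney~\cite[Chapter~III]{AN}. Since $e^{\alpha t}=(1-qv)/(1-v)$, for $0\le u<1$,
\[
\E_0\left(e^{\alpha uR_1};R_1<\infty\right)=\frac{q}{1-(1-q)u}\int_0^1\left(\frac{1-qv}{1-v}\right)^udv .
\]
This expression increases continuously from $q<1$ to $+\infty$ as $u$ goes from $0$ to $1$.
\end{proof}

\begin{proposition}[Tail of the total progeny]\label{prop:tail}
Let $0<\beta<\alpha$ and
\begin{equation}\label{eq:a}
a=\eta\,\frac{\alpha-\beta}{\beta}.
\end{equation}
There are $c_1,c_2\in(0,\infty)$ such that, for all integers $r\ge1$ and all $t\ge0$,
\[
c_1r^{-a}\le\P_{(1,0)}(K\ge r)\le c_2r^{-a},\qquad \P_{(1,0)}(H>t)\le c_2e^{-\eta(\alpha-\beta)t}.
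\]
The constants can be chosen uniformly for $\beta$ in an interval $[\beta_0,\beta_1]\subset(0,\alpha)$.
\end{proposition}

The upper bound uses the decomposition of $Z$ at its last zero, as in the appendix of~\cite{LRS}. The exponent $\eta^*<\eta$ found there solves~\eqref{eq:eta} with $1-qv$ replaced by $1$. The lower bound uses the classical exponential tilting of a defective renewal process; see Asmussen~\cite{Asmussen}.

\begin{proof}
\textit{Upper bounds.}
By Lemma~\ref{lem:theta}, $(e^{\theta R_j}\ind{R_j<\infty})$ is a martingale with mean $1$. By Doob's inequality, the last finite $R_j$ exceeds $t$ with probability at most $e^{-\theta t}$. The time $\tau$ of the last jump of $Z$ from $0$ to $1$ comes after a further independent exponential time with parameter $\mu$. Thus
\[
\P(e^{\alpha\tau}>u)\le\frac{\mu}{\mu-\theta}\,u^{-\eta},\qquad u>0 .
\]
The process $Z(\tau+\cdot)$ is independent of $\tau$, and is a linear birth-and-death process conditioned to survive. Its individuals with an infinite line of descent form a Yule process $Y'$ with rate $\mu(1-q)=\alpha$; see~\cite{AN}. Since $Y'(s)$ is geometric, $\P(Y'(s)\le r)\le re^{-\alpha s}$. For $t\ge\tau$ one has $B(t)\ge Z(t)\ge Y'(t-\tau)$. Hence, for $r\ge1$,
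\[
\P(B(t)\le r)\le\E\left(1\wedge re^{-\alpha(t-\tau)}\right)
=\int_0^1\P\left(e^{\alpha\tau}>\frac{ue^{\alpha t}}r\right)du\le c\,r^\eta e^{-\theta t},
\]
where $c=\mu/((\mu-\theta)(1-\eta))$. Lemma~\ref{lem:upper} and Jensen's inequality give
\begin{gather*}
\P_{(1,0)}(H>t)\le c\,e^{-\theta t}\E(Y(t)^\eta)\le c\,e^{-\eta(\alpha-\beta)t},\\
\P_{(1,0)}(K\ge r)\le c\,r^\eta\E(e^{-\theta t_r})\le c\,e^{(\theta/\beta_0)^2}r^{\eta-\theta/\beta},
\end{gather*}
and $\eta-\theta/\beta=-a$.

\smallskip\noindent\textit{Lower bound.}
Let $\widetilde\P$ be the law under which $Z$ is a concatenation of i.i.d.\ cycles from $0$ to $0$, each with density $e^{\theta R_1}\ind{R_1<\infty}$ with respect to its original law. By Lemma~\ref{lem:theta}, this is a probability, and the cycle length has an exponential moment under it. Under $\P$, the number of births in a finite cycle has a geometric tail, because away from $0$ the jump chain is an asymmetric simple random walk. By H\"older's inequality this number is $\widetilde\P$-integrable. Summing over cycles shows that $\sum_ie^{-\beta_0\sigma_i}$ is $\widetilde\P$-integrable.

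For $t\ge0$, let $\gamma$ be the first $R_j$ which is at least $t$. By renewal theory, the overshoots $\gamma-t$ form a tight family under $\widetilde\P$. There is therefore $D_0\ge2$ such that, for all $t$, the event
\[
\mathcal A=\bigg\{\gamma\le t+D_0,\ \sum_{\sigma_i\le\gamma}e^{-\beta_0\sigma_i}\le D_0\bigg\}
\]
satisfies $\widetilde\P(\mathcal A)\ge1/2$. Since $\widetilde\P(\mathcal A)=\E(e^{\theta\gamma};\mathcal A)$, it follows that $\P(\mathcal A)\ge e^{-\theta(t+D_0)}/2$.

Put $s=\beta t/(\alpha-\beta)$ and $D_1=c_0/(\alpha-\beta_1)$. By the strong Markov property at $\gamma$ and by~\eqref{eq:intensity},
\[
\E\bigg(\sum_{\gamma<\sigma_i\le\gamma+s}e^{-\beta\sigma_i}\,\Big|\,\mathcal A\bigg)\le c_0e^{-\beta t}\int_0^se^{(\alpha-\beta)u}du\le D_1 .
\]
By Markov's inequality, $\sum_{\sigma_i\le t+s}e^{-\beta\sigma_i}\le D_0+2D_1$ with probability at least $\P(\mathcal A)/2$. Note that $\beta(t+s)=\theta t/a$. For a fixed integer $w\ge2(D_0+2D_1)$, Lemma~\ref{lem:lower} gives
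\[
\P_{(w,0)}\left(K\ge e^{\theta t/a}\right)\ge \frac{e^{-\theta D_0}}{128}\,e^{-\theta t}.
\]
Finally, $(W,Z)$ goes from $(1,0)$ to $(w,0)$ with probability at least $(\beta_0/(\beta_0+\mu))^w$. Take $t=(a/\theta)\log r$.
\end{proof}

\begin{corollary}\label{cor:mean}
For all $\beta,\mu,\nu>0$, the mean $\E_{(1,0)}(K)$ is finite if and only if $\beta<\mu^*$. If $\mu>\nu$, then $(\mu^*-\beta)\E_{(1,0)}(K)$ lies between two positive constants for $\beta\in[\mu^*/2,\mu^*)$.
\end{corollary}
\begin{proof}
If $\mu>\nu$, then $a-1=(1+\eta)(\mu^*-\beta)/\beta$. Summing the bounds of Proposition~\ref{prop:tail} over $r$ proves the claims for $\beta\le\mu^*$. Monotonicity in $\beta$ covers $\beta>\mu^*$. If $\mu\le\nu$, then $\sum_ie^{-\beta\sigma_i}$ is integrable by~\eqref{eq:intensity}. Letting $t\to\infty$ in Lemma~\ref{lem:lower} gives $\P_{(w,0)}(K=\infty)>0$ for large $w$, hence also for $w=1$.
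\end{proof}

\section{The Saturated Systems}\label{sec:sat}
For $1\le k\le n$, the \emph{saturated system} $S^k=(S^k_k,\dots,S^k_n)$ consists of queues $k,\dots,n$ with the rates~\eqref{eq:rates}, the indicator $\ind{x_{k-1}>0}$ being replaced by $1$. Let $Q_k$ be its generator and $Q$ that of $X$. All these processes are irreducible. They are non-explosive, since the number of entries is dominated by a Poisson or a Yule process, and each customer moves a bounded number of times. Define
\[
\lambda_k=\begin{cases}\nu\sum_y y_n\pi_k(y)&\text{if $S^k$ is ergodic, with invariant law $\pi_k$},\\ \infty&\text{otherwise.}\end{cases}
\]
In the ergodic case, let $T$ be the length of a cycle from $0$ to $0$. Let $N$ be the number of customers entering during this cycle, which is also the number leaving. Then
\begin{equation}\label{eq:cycle}
\lambda_k=\E(N)/\E(T)\ge\mu_k,
\end{equation}
and $\lambda_k$ is the almost sure long-run rate of both entries and departures.

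The process $S^n$ is the process $Z$ with $\mu=\mu_n$. With $\rho=\mu_n/\nu$, its reversible measure is $\rho^z/(z\vee1)$. Hence $\lambda_n=\infty$ if $\mu_n\ge\nu$, and otherwise $\lambda_n$ is the constant
\begin{equation}\label{eq:lambdastar}
\lambda^*=\frac{\mu_n}{(1-\rho)(1-\log(1-\rho))}
\end{equation}
of~\cite{LRS}. For $k<n$, until its first queue empties, $S^k$ evolves as $(W,S^{k+1})$, where $W$ has rate $\beta=\mu_k$ and is killed at the entry times $(\sigma_i)$ of $S^{k+1}$. A cycle visits any given state with positive probability, so~\eqref{eq:cycle} shows that
\begin{equation}\label{eq:infinite}
\E_{(w,0)}(K)=\infty\ \text{ for some }w\quad\Longrightarrow\quad\lambda_k=\infty .
\end{equation}

\begin{proposition}\label{prop:two}
If $k<n$ and $\mu_{k+1}\le2\mu_k$, then $\lambda_k=\infty$.
\end{proposition}
\begin{proof}
Put $\beta=\mu_k$ and start $S^{k+1}$ from $0$. Its entry rate at time $u$ is at most $2\beta(1+B(u))$, so its mean entry rate is at most $2\beta e^{2\beta u}$. The event $\{\sigma_1>t\}$ has probability at least $e^{-2\beta t}$, and on it $S^{k+1}(t)=0$. Thus
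\[
\E\bigg(\sum_{\sigma_i\le2t}e^{-\beta\sigma_i}\,\Big|\,\sigma_1>t\bigg)\le\int_0^te^{-\beta(t+u)}\,2\beta e^{2\beta u}\,du\le2 .
\]
Markov's inequality and Lemma~\ref{lem:lower} with $D=4$ give $\P_{(8,0)}(K\ge e^{2\beta t})\ge e^{-2\beta t}/64$ for all $t\ge0$. So $K$ has infinite mean and~\eqref{eq:infinite} applies.
\end{proof}

\subsection*{The Last Two Queues}
Let $n\ge2$. Use the notation of Section~\ref{sec:BD} with $\beta=\mu_{n-1}$ and $\mu=\mu_n$, and put $G(z)=\E_{(1,z)}(K)$.

Two copies of $Z$ can be coupled so that they stay ordered and each birth of the smaller one is a birth of the larger one. Hence the laws of $K$ and $H$ under $\P_{(1,z)}$ are stochastically non-increasing in $z$. Also $\P_{(1,z)}(K=1)\to1$ as $z\to\infty$. When $\beta<\mu^*$, the function $G$ is therefore bounded, non-increasing, and tends to $G(\infty)=1$.

A \emph{busy period} is a maximal time interval on which queue $n-1$ is non-empty. Its \emph{size} is the number of customers who pass through that queue during the interval. Consider $X$, or $S^j$ for some $j\le n-1$. During a busy period, queue $n$ evolves as $Z$, and queue $n-1$ evolves as $W$ with its births suppressed whenever queue $n-2$ is empty. The comparison of Section~\ref{sec:Yule} gives the following property.

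\begin{quote}
(D) Given the past at the start of a busy period, with $z$ customers in queue $n$, the size and length of the period are stochastically bounded by $K$ and $H$ under $\P_{(1,z)}$, and hence under $\P_{(1,0)}$.
\end{quote}

The next proposition passes from busy periods to cycles. It is proved in the Appendix.

\begin{proposition}\label{prop:cycles}
Let $\mu>\nu$ and $0<\beta_0\le\beta\le\mu^*$. Consider either $S^{n-1}$ started from $0$ or, when $n=2$, the network $X$ started from $(y,0,0)$ with $y\in\N$. Let $T$ be the first return time of the last two queues to $(0,0)$, and $N$ the number of entries into queue $n-1$ before $T$. For each $p\ge1$, $\E(T^p)$ is bounded uniformly in $y$ and in $\beta\in[\beta_0,\mu^*]$. Moreover $\E(N^p)<\infty$ for $1\le p<a$.
\end{proposition}

\begin{proposition}[Saturated throughput]\label{prop:lambdaS}
The throughput $\lambda^S=\lambda_{n-1}$ is finite if and only if $\mu_{n-1}<\mu^*$. In this case
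\begin{equation}\label{eq:phi}
\lambda^S=\int\phi\,d\pi_{n-1},\quad\text{where }\ \phi(x)=\beta\,G(x_n)\ind{x_{n-1}=0}.
\end{equation}
For fixed $\mu_n>\nu$, the product $(\mu^*-\mu_{n-1})\lambda^S$ stays between two positive constants as $\mu_{n-1}\uparrow\mu^*$.
\end{proposition}
\begin{proof}
If $\beta\ge\mu^*$, apply Corollary~\ref{cor:mean} and~\eqref{eq:infinite}. If $\beta<\mu^*$, then $S^{n-1}$ is ergodic by Proposition~\ref{prop:cycles}. In state $(0,z)$ a busy period starts at rate $\beta$, and its mean size is $G(z)$. Hence $\E(N)=\E\int_0^T\phi(S^{n-1}(t))\,dt$, which gives~\eqref{eq:phi}. Since a cycle contains its first busy period,
\[
G(0)/\E(T)\le\lambda^S\le\beta G(0).
\]
Corollary~\ref{cor:mean} and the uniform bound on $\E(T)$ complete the proof.
\end{proof}

\section{The $n$-Chunk Network}\label{sec:net}
The saturated systems play the role of the induced chains of Fayolle et al.~\cite{FMM}. Since the jump rates are unbounded, we relate them to $X$ through limits of occupation measures on a compact space. This device is borrowed from the theory of stochastic persistence; see Schreiber et al.~\cite{SBA} and Bena\"\i m~\cite{Benaim}.

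\subsection*{Occupation Measures}
Write $|x|=x_0+\dots+x_n$. The compact space $(\N\cup\{\infty\})^{n+1}$ is partitioned into $F_0=\N^{n+1}$, whose points are isolated, and the sets
\[
F_k=\{x:\ x_{k-1}=\infty,\ x_j<\infty\text{ for }k\le j\le n\},\qquad1\le k\le n+1 .
\]

\begin{lemma}\label{lem:occupation}
Let $x^m\in\N^{n+1}$ and $s_m\to\infty$, and suppose that the measures
\[
\varrho_m=\frac1{s_m}\int_0^{s_m}\P_{x^m}(X(t)\in\cdot\,)\,dt
\]
converge weakly to $\varrho$ on $(\N\cup\{\infty\})^{n+1}$. If $1\le k\le n$ and $\varrho(F_k)>0$, then $S^k$ is ergodic, and $(x_k,\dots,x_n)$ has law $\pi_k$ under $\varrho(\,\cdot\mid F_k)$.
\end{lemma}
\begin{proof}
Let $f$ be a finitely supported function of $y=(x_k,\dots,x_n)$, extended by $0$ when a coordinate is infinite. For an integer $M\ge1$, put $f_M(x)=(1\wedge x_{k-1}/M)f(y)$. Let $r_j(x)$ be the rate of entry into queue $j$ given by~\eqref{eq:rates}. Then
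\begin{multline*}
Qf_M(x)=\Big(1\wedge\frac{x_{k-1}}M\Big)Q_kf(y)+\frac{r_{k-1}(x)}M\ind{x_{k-1}<M}f(y)\\
-\frac{r_k(x)}M\ind{x_{k-1}\le M}f(y+e_k).
\end{multline*}
This function extends continuously to the compact space. It is bounded uniformly in $M$, because $Q_kf$ has finite support and $r_j(x)$ is at most a constant times $x_j\vee1$. Dynkin's formula gives $|\int Qf_M\,d\varrho_m|\le2\|f\|_\infty/s_m$, so $\int Qf_M\,d\varrho=0$.

As $M\to\infty$, $Qf_M(x)$ converges pointwise to $\ind{x\in F_k}Q_kf(y)$. By dominated convergence, the law $\pi$ of $y$ under $\varrho(\,\cdot\mid F_k)$ satisfies $\pi Q_k=0$. An irreducible non-explosive chain for which this equation has a probability solution is ergodic, with this solution as its invariant law; see Norris~\cite[Section~3.5]{Norris}.
\end{proof}

\begin{proposition}[Ergodicity]\label{prop:ergodic}
Suppose that $X$ is not ergodic, and let $\varrho$ be a limit as in Lemma~\ref{lem:occupation}, with a fixed initial state $x^m=x$. Then, with the convention $0\cdot\infty=0$,
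\[
\sum_{k=1}^n\varrho(F_k)=1\quad\text{and}\quad\sum_{k=1}^n\varrho(F_k)\lambda_k\le\lambda .
\]
Consequently, $X$ is ergodic whenever $\lambda<\min_k\lambda_k$.
\end{proposition}
\begin{proof}
The transition probabilities of $X$ tend to $0$, so $\varrho(F_0)=0$. The mean number of departures before time $s_m$ is $\nu s_m\int x_n\,d\varrho_m$, and it is at most $|x|+\lambda s_m$. By lower semicontinuity, $\nu\int x_n\,d\varrho\le\lambda$. In particular $\varrho(F_{n+1})=0$. By Lemma~\ref{lem:occupation}, $F_k$ contributes $\varrho(F_k)\lambda_k$ to $\nu\int x_n\,d\varrho$. The last claim follows since limits $\varrho$ exist by compactness.
\end{proof}

\subsection*{Transience Criteria}
A departure from a queue slows down the input to that queue. The network therefore lacks the monotonicity behind the saturation rule of Baccelli and Foss~\cite{BF}, and the converse needs its own proof.

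\begin{proposition}[Transience]\label{prop:transient}
The process $X$ is transient in each of the following cases.
\begin{enumerate}
\item $\lambda>\lambda_n$.
\item For some $k$, $\lambda>\lambda_k$ and $\mu_j>\lambda_k$ for all $1\le j\le k-2$.
\item $n\ge2$, $\lambda>\lambda_{n-1}$ and $\lambda_j=\infty$ for all $1\le j\le n-2$.
\item $n\ge2$, $\mu_{n-1}<\mu^*$ and $\lambda>\mu_{n-1}G(0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A(t)$ be the number of arrivals in $[0,t]$, and $B_k(t)$ the number of entries into $S^k$, started from $0$, in $[0,t]$.

\smallskip\noindent\textit{Proof of case (1).}
Start $X$ from $0$. One can couple $X_n\le S^n$ so that each entry into queue $n$ is an entry into $S^n$. Then $|X(t)|\ge A(t)-B_n(t)$, which tends to infinity.

\smallskip\noindent\textit{Proof of case (2).}
If $k=1$, put $L=1$ and $O(t)=A(t)$. If $k\ge2$, choose $\lambda'$ with $\lambda_k<\lambda'<\min(\lambda,\mu_1,\dots,\mu_{k-2})$, and an integer $L$ with $\mu_{k-1}L>\lambda'$. Let $O(t)$ be the output of an initially empty tandem of single-server queues with service rates $\mu_1,\dots,\mu_{k-2},\mu_{k-1}L$, fed by the arrivals thinned to rate $\lambda'$. This tandem is stable, so $O(t)/t\to\lambda'$. In both situations $O(t)-B_k(t)\to\infty$ almost surely.

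Start $X$ from $ye_{k-1}$ with $y\ge L$. Up to and including the first time when $X_{k-1}<L$, queues $k,\dots,n$ can be identified with $S^k$, and queues $0,\dots,k-2$ are served at least as fast as those of the tandem. By the monotonicity of tandem queues, $X_{k-1}(t)\ge y+O(t)-B_k(t)$ on this interval. For large $y$, the right-hand side stays above $L$ forever with positive probability. On this event $X_{k-1}(t)\to\infty$.

\smallskip\noindent\textit{Proof of cases (3) and (4).}
In both cases $\beta=\mu_{n-1}<\mu^*$, and the function $\phi$ of~\eqref{eq:phi} is continuous on the compact space. We first find $\ell<\lambda$, $s>0$ and an integer $r\ge1$ such that
\begin{equation}\label{eq:drift}
\E_x\int_0^s\phi(X(t))\,dt\le\ell s\qquad\text{for }|x|\ge r .
\end{equation}
In case (4), take $\ell=\beta G(0)$.

In case (3), no $S^j$ with $j\le n-2$ is ergodic. Indeed, busy periods start at rate at most $\beta$. By (D), the mean number of departures from $S^j$, started from $0$, is at most $\beta G(0)t$ by time $t$. Ergodicity would then give $\lambda_j\le\beta G(0)<\infty$ by Fatou's lemma.

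Fix $\ell\in(\lambda_{n-1},\lambda)$ and suppose that~\eqref{eq:drift} fails for all $s$ and $r$. With $s_m=m$, there are states with $|x^m|\ge me^{\nu m}$ and $\int\phi\,d\varrho_m>\ell$. Let $\varrho$ be a limit point of $(\varrho_m)$. The process $|X|$ dominates a pure death process with individual rate $\nu$, so on $[0,m]$ it stays above a binomial variable with mean at least $m$. Hence $\varrho(F_0)=0$. By Lemma~\ref{lem:occupation}, $\varrho$ is carried by $F_{n-1}\cup F_n\cup F_{n+1}$. On $F_{n-1}$, the conditional mean of $\phi$ is $\lambda_{n-1}$, by~\eqref{eq:phi}. On $F_n$, $\phi=0$. On $F_{n+1}$, $\phi\le\beta G(\infty)=\beta\le\lambda_{n-1}$, by~\eqref{eq:cycle}. Thus $\int\phi\,d\varrho\le\lambda_{n-1}<\ell$, a contradiction. This proves~\eqref{eq:drift}.

Now let $\widehat X$ start from $0$ and evolve as $X$, with one change: at each time $js$, $j\in\N$, at which $|\widehat X|<r$, we add $r$ customers to queue $0$. Property (D) still holds. We use the strong law for martingales: if martingale differences $(d_i)$ are bounded in $L_p$ for some $p>1$, then $(d_1+\dots+d_m)/m\to0$ almost surely; see Hall and Heyde~\cite[Theorem~2.18]{HH}. Together with~\eqref{eq:drift}, it gives
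\[
\limsup_{t\to\infty}\frac1t\int_0^t\phi(\widehat X(u))\,du\le\ell .
\]
Let $\tau_i$ be the start of the $i$th busy period, $K_i$ its size, and $Z_i=\widehat X_n(\tau_i)$. The process $\sum_{\tau_i\le t}G(Z_i)$ has bounded jumps and a bounded jump rate, and its compensator is at most $\int_0^t\phi(\widehat X(u))\,du$. It is therefore at most $\ell t+o(t)$ almost surely. By (D), the mean of $K_i$ given the past at $\tau_i$ is at most $G(Z_i)$. By (D) and Proposition~\ref{prop:tail}, $(K_i)$ is bounded in $L_p$ for $1<p<a$. Since the number of $\tau_i\le t$ is $O(t)$, the strong law gives $\sum_{\tau_i\le t}K_i\le\ell t+o(t)$. Consequently
\[
|\widehat X(t)|\ge A(t)-\sum_{\tau_i\le t}K_i\longrightarrow\infty,
\]
and customers are added only finitely often. If $X$ were recurrent, the irreducible chain $(X(js))$ would be recurrent too, and each addition would almost surely be followed by another. Hence $X$ is transient.
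\end{proof}

\subsection*{The Stability Region}

\begin{theorem}\label{thm:general}
Let $\lambda_c=\min(\lambda_1,\dots,\lambda_n)$. For every $n$ and all rates, $X$ is ergodic when $\lambda<\lambda_c$. It is transient when $\lambda>\lambda_c$, provided that the minimum is attained at some $k\in\{1,2,n\}$, or that {\rm(H)} holds. In particular, $\lambda_c$ is the stability threshold for all rates when $n\le3$.
\end{theorem}
\begin{proof}
Ergodicity is Proposition~\ref{prop:ergodic}. For transience, apply Proposition~\ref{prop:transient}. Case (1) covers $k=n$. Case (2) covers $k\le2$, since the condition on the $\mu_j$ is then void. Under (H), Proposition~\ref{prop:two} gives $\lambda_j=\infty$ for all $j\le n-2$, so case (1) or case (3) applies.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $n\ge2$, assume {\rm(H)}, and let $\mu^*$ be given by~\eqref{eq:eta} and~\eqref{eq:mustar}.
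\begin{enumerate}
\item If $\mu_n\ge\nu$ and $\mu_{n-1}\ge\mu^*$, then $X$ is ergodic for every $\lambda>0$.
\item If $\mu_n>\nu$ and $\mu_{n-1}<\mu^*$, then $\lambda^S$ is finite, and $X$ is ergodic for $\lambda<\lambda^S$ and transient for $\lambda>\lambda^S$.
\item If $\mu_n<\nu$, then $X$ is ergodic for $\lambda<\lambda^*$ and transient for $\lambda>\lambda^*$, where $\lambda^*$ is the constant~\eqref{eq:lambdastar}.
\end{enumerate}
Even without {\rm(H)}, $X$ is transient for large $\lambda$ in cases (2) and (3).
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:two}, $\lambda_c=\min(\lambda_{n-1},\lambda_n)$. By Proposition~\ref{prop:lambdaS} and~\eqref{eq:lambdastar}, this equals $\infty$, $\lambda^S$ and $\lambda^*$ in the three cases. Now apply Theorem~\ref{thm:general}. The last claim follows from cases (4) and (1) of Proposition~\ref{prop:transient}.
\end{proof}

\begin{corollary}
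Let $n\ge2$. If $\mu_n\ge\nu$ and $\mu_{k+1}\le2\mu_k$ for all $k<n$, then $X$ is ergodic for every $\lambda$. For each $n$, this becomes false if $2$ is replaced by a larger constant.
\end{corollary}
\begin{proof}
The first claim holds because $\mu^*<\mu_n/2$. The integral in~\eqref{eq:eta} is at most $1/(1-\eta)$, so $(1-\eta)^2\le q$. Hence $\mu^*\to\mu_n/2$ as $\nu\to0$. If $\mu_n>2\mu_{n-1}$, case (2) of Theorem~\ref{thm:explicit} therefore occurs for small $\nu$.
\end{proof}

\subsection*{A Slow First Chunk}
Condition (H) cannot simply be deleted from Theorem~\ref{thm:explicit}. Take $n=3$, $(\mu_2,\mu_3,\nu)=(12,1,4)$ and $\mu_1\le1/3$. The function $\psi(y)=2^{y_3}/(y_2+2)$ satisfies
\[
Q_2\psi(y)\le\big(-3+2(y_3\vee1)-2y_3\big)\psi(y)\le-\psi(y).
\]
So $\E_y\psi(S^2(t))\le e^{-t}\psi(y)$. By Markov's inequality, the probability that $S^2$ has at most $r$ entries by time $t$ is at most $(1+r)2^{y_3}e^{-t}$. The product in~\eqref{eq:laplace} gives $\E(e^{-t_r})\le6/(r(r+1)(r+2))$. By Lemma~\ref{lem:upper}, an excursion of queue $1$ away from $0$ which starts when $X_3=y_3$ involves on average at most $\frac92\,2^{y_3}$ customers.

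If $X(0)=0$, then $X_3(t)$ is stochastically bounded by $\pi_3$, so $\E(2^{X_3(t)})\le2$. The mean number of entries into queue $1$ by time $t$ is thus at most $9\mu_1t$. Ergodicity therefore requires $\lambda\le9\mu_1$, and for small $\mu_1$ the threshold is below $\lambda^*$.

\section{The Critical Two-Chunk Network}\label{sec:critical}
For $n=2$, Theorem~\ref{thm:explicit} covers all parameters except $\lambda=\lambda_c$. At this value the backlog behaves as a centered random walk, whose variance need not be finite. We use the following classical estimate; compare Spitzer~\cite[Section~19]{Spitzer}.

\begin{lemma}\label{lem:walk}
Let $(A_i,N_i)$ be i.i.d.\ in $\N^2$, with $\E(A_1)=\E(N_1)<\infty$ and $\delta=\P(A_1>N_1)>0$. For an integer $u\ge1$, put
\[
U_0=u,\qquad U_i=U_{i-1}+A_i-N_i,\qquad J=\inf\{i\ge1:N_i\ge U_{i-1}\}.
\]
Then $J<\infty$ almost surely, $U_i\ge1$ for $i<J$, and
\[
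g(u,y)\stackrel{\mathrm{def.}}{=}\sum_{i\ge0}\P(J>i,\,U_i=y)\le\frac{u\wedge y}{\delta},\qquad y\ge1 .
\]
\end{lemma}
\begin{proof}
Positivity before $J$ follows from the definition. A non-degenerate centered walk oscillates, so $J<\infty$. Split a positive path from $u$ to $y$ at the first time it attains its minimum $z\in\{1,\dots,u\wedge y\}$. The first parts have total probability at most $1$. By time reversal, the total probability of the second parts is the mean number of weak ascending ladder epochs at height $y-z$ for the walk started from $0$. This mean is at most $1/\delta$, because a positive step after such an epoch rules out any further one.
\end{proof}

\begin{theorem}\label{thm:critical}
If $n=2$ and $\lambda=\lambda_c<\infty$, then $X$ is null recurrent.
\end{theorem}
\begin{proof}
\textit{The case $\mu_2>\nu$, $\mu_1<\mu^*$ and $\lambda=\lambda^S$.}
Run $S^1$ from $0$, independently of the arrival process. Let $A_i$ and $N_i$ be the numbers of arrivals and of entries into $S^1$ during its $i$th cycle. By~\eqref{eq:cycle}, $\E(A_1)=\E(N_1)$, and Lemma~\ref{lem:walk} applies. Start $X$ from $(u,0,0)$, and identify $(X_1,X_2)$ with $S^1$ until $X_0$ hits $0$. For $i<J$, $X_0$ stays positive during cycle $i$, at the end of which $X=(U_i,0,0)$.

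Consider the interval from the end of cycle $J-1$ to the next return of $(X_1,X_2)$ to $(0,0)$. Let $A'$ be the number of arrivals in it, and $(V,0,0)$ the final state. If $X_0$ hits $0$ in this interval, then $V\le A'$. Otherwise $V=U_J$, and $U_J\le A_J$ always holds. So $\xi=A_J+A'$ bounds both $V$ and $U_J$.

Let $\xi_y$ have the law of $\xi\ind{J=1}$ when $u=y$. In that case $\{J=1\}=\{N_1\ge y\}$. The number $A(T)$ of arrivals before a random time $T$ satisfies
\[
\P(A(T)>m)\le\P\big(T>m/(2\lambda)\big)+\P\big(A(m/(2\lambda))>m\big).
\]
By Proposition~\ref{prop:cycles}, every moment of $\xi_y$ is therefore bounded in $y$. The same proposition gives $\P(N_1\ge y)=O(y^{-p})$ for some $p>1$. H\"older's inequality yields $\E(\xi_y)=O(y^{-p'})$ for any $p'<p$, so $\sum_y\E(\xi_y)<\infty$. Choose $M$ such that $\sum_y\E(\xi_y;\xi_y>M)\le\delta/2$. By the Markov property and Lemma~\ref{lem:walk},
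\begin{equation}\label{eq:half}
\E(\xi)\le M+\sum_{y\ge1}g(u,y)\,\E(\xi_y;\xi_y>M)\le M+\frac u2 .
\end{equation}

In particular $\E(V)\le u-1$ for $u\ge2M+2$. Iterating the construction and using this negative drift shows that the finite set $\{(v,0,0):v\le2M+2\}$ is reached almost surely from every state $(u,0,0)$. From each state of this set, $(X_1,X_2)$ returns to $(0,0)$ in finite time, by Proposition~\ref{prop:cycles}. The set is thus visited infinitely often, and $X$ is recurrent.

Suppose that $X$ is ergodic. Then the hitting time of $\{x_0=0\}$ has finite mean. This time is at least the sum of the initial holding times of $S^1$ at $0$ in cycles $1,\dots,J$, and this sum has mean $\E(J)/\mu_1$. So $\E(J)<\infty$. Wald's identity and~\eqref{eq:half} give $u=\E(U_J)\le M+u/2$, which is false for $u>2M$.

\medskip\noindent
\textit{The case $\mu_2<\nu$ and $\lambda=\lambda^*$.}
Suppose that $X$ has an invariant law $\pi$, and let $\pi'$ be its last marginal. Balancing the flows between $\{x_2\le z\}$ and its complement gives
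\[
\nu(z+1)\pi'(z+1)=\mu_2(z\vee1)\,\pi(x_1>0,\,x_2=z)<\mu_2(z\vee1)\pi'(z).
\]
So $\pi'/\pi_2$ is strictly decreasing, and $\pi'$ has a smaller mean than $\pi_2$. Then $\lambda=\nu\sum_zz\pi'(z)<\lambda^*$, a contradiction. Thus $X$ is not ergodic, and it remains to prove recurrence.

Fix an initial state $x$ and let $\varrho$ be as in Proposition~\ref{prop:ergodic}. Since $\lambda_1=\infty$, we have $\varrho(F_2)=1$, and $x_2$ has law $\pi_2$ under $\varrho$. Counting the entries into queue $1$ and using lower semicontinuity gives $\mu_1\int x_1\ind{x_0>0}\,d\varrho\le\lambda$. Since $x_1=\infty$ on $F_2$, this forces $x_0=0$ $\varrho$-almost surely. The set $\Gamma=\{x_0=x_2=0\}$ is open and closed, and $\varrho(\Gamma)=\pi_2(0)$. So, from every initial state, $X$ hits $\Gamma$ with probability at least $\pi_2(0)$.

Choose an integer $L$ with $\mu_1L>\lambda+\mu_2$. Let $\overline X$ be an $M/M/1$ queue fed by the arrivals, with service rate $\mu_1L$, and let $Z=S^2$ be independent of it. Let $A_i$ and $N_i$ now be the numbers of arrivals and of births of $Z$ in the $i$th cycle of $(\overline X,Z)$ from $(0,0)$ to $(0,0)$. Since $\lambda=\lambda^*$, they have the same mean. Along the jump chain, $\overline X+Z$ has steps $\pm1$ and a uniformly negative drift outside a finite set. The number of jumps in a cycle therefore has an exponential moment, and $\E(N_1^2)<\infty$.

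Start $X$ from $(0,L+u,0)$ with $u\ge1$. While $X_1\ge L$, one can couple the processes so that $X_0\le\overline X$ and $X_2=Z$. For $i<J$, $X_1$ then stays above $L$ during cycle $i$, at the end of which $X=(0,L+U_i,0)$. By Lemma~\ref{lem:walk},
\[
\P(U_{J-1}>y_0)=\sum_{y>y_0}g(u,y)\P(N_1\ge y)\le\frac1\delta\sum_{y>y_0}y\,\P(N_1\ge y)\le\frac12
\]
for a large $y_0$ which does not depend on $u$. Hence, from every initial state, $X$ hits the finite set $\{(0,v,0):v\le L+y_0\}$ with probability at least $\pi_2(0)/2$. By L\'evy's zero-one law, it visits this set at arbitrarily large times, so it is recurrent.
\end{proof}

\appendix

\section{Proof of Proposition~\protect\ref{prop:cycles}}
Let $\mathcal F_i$ be the past at the start of the $i$th busy period, and $Z_i$ the content of the last queue at that time, so that $Z_1=0$. Let $K_i$ and $H_i$ be the size and length of this period. Let $E_i$ be the time from its end to the start of the next one, and $E_0$ the time before the first one. The last queue receives no customer between busy periods. The number of busy periods before $T$ is therefore $I=\inf\{i\ge1:Z_{i+1}=0\}$, and
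\begin{equation}\label{eq:sums}
N=\sum_{i\ge1}K_i\ind{I\ge i},\qquad T\le E_0+\sum_{i\ge1}(H_i+E_i)\ind{I\ge i}.
\end{equation}

We first show that $I$ has a geometric tail. None of the constants in this step depends on $y$ or on $\beta\le\mu^*$. At the end of busy period $i$, the last queue holds at most $Z_i+K_i$ customers. Each of them is still present at the start of the next period with probability at most $\kappa=\mu^*/(\mu^*+\nu)$. Let $h$ be the value of $\E_{(1,0)}(\sqrt K)$ at $\beta=\mu^*$. It is finite by Proposition~\ref{prop:tail}, since $a=1$ there. By (D) and Jensen's inequality,
\[
\E\big(\sqrt{Z_{i+1}}\,\big|\,\mathcal F_i\big)\le\sqrt\kappa\,\big(\sqrt{Z_i}+h\big).
\]
Fix $\kappa_1\in(\sqrt\kappa,1)$ and an integer $z_0\ge1$ such that $\sqrt\kappa(\sqrt z+h)\le\kappa_1\sqrt z$ for $z\ge z_0$. One has $Z_{i+1}=0$ if the first transition of the last two queues ends the busy period and the last queue then empties before the next entry. On $\{Z_i<z_0\}$, this has conditional probability at least
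\[
\varepsilon=\frac{\mu}{\mu^*+\mu+\nu}\,(1-\kappa)^{z_0}.
\]
With $b=(h+1)/\varepsilon$, we obtain
\[
\E\Big(\big(\sqrt{Z_{i+1}}+b\big)\ind{Z_{i+1}>0}\,\Big|\,\mathcal F_i\Big)\le
\begin{cases}\kappa_1\sqrt{Z_i}+b&\text{if }Z_i\ge z_0,\\ \sqrt{Z_i}+b-1&\text{if }Z_i<z_0.\end{cases}
\]
The right-hand side is at most $\kappa_2(\sqrt{Z_i}+b)$ for a constant $\kappa_2<1$. By induction,
\[
b\,\P(I>i)\le\E\big(\sqrt{Z_{i+1}}+b;\,I>i\big)\le b\,\kappa_2^{\,i}.
\]

Given the past, $E_i$ is exponential with parameter $\beta$ in the saturated system. In the network, it is stochastically bounded by the sum of two independent exponential variables with parameters $\lambda$ and $\beta$. By (D) and Proposition~\ref{prop:tail}, $\E((H_i+E_i)^p\mid\mathcal F_i)$ is thus bounded by a constant $c_p$, uniformly in $y$ and $\beta\in[\beta_0,\mu^*]$. Since $\{I\ge i\}\in\mathcal F_i$, Minkowski's inequality and~\eqref{eq:sums} give
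\[
\|T\|_p\le\|E_0\|_p+c_p^{1/p}\sum_{i\ge1}\kappa_2^{(i-1)/p}.
\]
The same argument applies to $N$, because $\E(K_i^p\mid\mathcal F_i)\le\E_{(1,0)}(K^p)<\infty$ for $1\le p<a$. \qed

\end{document}
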